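# A short proof of the Garg–Spector continuity estimates for Riesz and logarithmic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Hölder and almost Lipschitz estimates of Garg and Spector by applying the fundamental theorem of calculus to the radial profile of the kernel. This replaces the difference of two singular kernels by an integral of bounded ones, to which Hölder's inequality applies directly. Riesz and logarithmic potentials are treated at once, with explicit constants. The same argument gives the regularity theorem for Poisson's equation and the Brezis–Wainger embedding.

## 1. Known results and what is new

Throughout, $N\ge1$, $1<p\le\infty$, $p'$ is the conjugate exponent, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^N)$. We write $\sigma=|S^{N-1}|$, with $\sigma=2$ if $N=1$, and $\log^+=\max(\log,0)$. The modified potential with kernel $K$ is

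$$
u(x)=\int_{\mathbb R^N}\big[K(x-y)-K(-y)\big]f(y)\,dy. \tag{1}
$$

For a kernel of order $\alpha$ and points $x\ne z$, put

$$
r=|x-z|,\qquad \delta=\alpha-\frac Np,\qquad \lambda=N+1-\alpha .
$$

The estimates in question are

$$
|u(x)-u(z)|\le C\,r^{\delta}\|f\|_p \qquad (0<\delta<1), \tag{H}
$$

$$
|u(x)-u(z)|\le C\,r\,(1+|\log r|)^{1/p'}\big(\|f\|_p+\|f\|_q\big)\qquad(\delta=1,\ 1\le q<p), \tag{L}
$$

where $C$ depends only on the dimension and the exponents.

For Riesz kernels, (H) is classical [9, §4.2], and Yudovich [12] announced (L) for densities supported in a fixed bounded set. Garg and Spector [4], following their announcement [3], proved the following theorems on all of $\mathbb R^N$. We use the lettering of the arXiv version and omit normalizing constants in A, B and D.

| Theorem | Kernel | Order | Conclusion |
|---|---|---|---|
| A | $\lvert y\rvert^{\alpha-N}$ | $1<\alpha<N$ | (L) for $p=\frac N{\alpha-1}$ |
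| B | $\log(1/\lvert y\rvert)$ | $\alpha=N$ | (H) for $1<p<\frac N{N-1}$; (L) for $p=\frac N{N-1}$ |
| C | fundamental solution of $-\Delta$, $N\ge2$ | $\alpha=2$ | (H) for $\frac N2<p<N$; (L) for $p=N$; and $-\Delta u=f$ |
| D | $y_j\lvert y\rvert^{\beta-1}$, $0\le\beta<1$ | $\alpha=N+\beta$ | (H) for $1<p<\frac N{N-1+\beta}$; (L) for $p=\frac N{N-1+\beta}$ |

From these they deduced the almost Lipschitz embedding of Brezis and Wainger [1]. For refinements of that embedding and related estimates in finer scales of spaces, see [2, 5, 6].

The proof of Theorem A in [4] separates the regions near to and far from the singularities, and then chooses a Lebesgue exponent depending on $r$. The proof of Theorem B uses a preliminary non-sharp estimate, Theorem D, a Fourier computation, Liouville's theorem, and the $L^p$ boundedness of the Riesz transforms. See also [10, §2].

**What is new.** The contribution is the proof in Section 2, which gives Theorems A and B simultaneously and at full strength. It uses only the fundamental theorem of calculus, Tonelli's theorem, and the inequalities of Hölder and Jensen. It needs no estimate of the kernel near its singularity and no decomposition of space depending on $r$. Its constants are explicit and stay bounded as $\alpha\to N$, a stability which [4] notes is lacking in its estimates. Sections 3 and 4 obtain the remaining results of [4] by the same argument. Section 5 compares it with the shortest classical argument I know.

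## 2. The main theorem

Define

$$
D(x,z)=\int_{\mathbb R^N}|K(x-y)-K(z-y)|\,|f(y)|\,dy .
$$

It suffices to estimate $D$. Indeed, finiteness of $D(x,0)$ says that (1) converges absolutely, and then $|u(x)-u(z)|\le D(x,z)$.

Put $A_1=1$, and put $A_s=\big(\sigma/(\lambda s'-N)\big)^{1/s'}$ when $s>1$ and $\lambda s'>N$.

**Theorem 1.** *Let $K(y)=k(|y|)$, where $k\in C^1(0,\infty)$ and $|k'(\rho)|\le\rho^{-\lambda}$.*

*(i) If $0<\delta<1$ and $f\in L^p$, then*

$$
D(x,z)\le \frac{2A_p}{\delta}\,r^\delta\,\|f\|_p .
$$

*(ii) If $\delta=1$, $1\le q<p$ and $f\in L^p\cap L^q$, then*

$$
D(x,z)\le 2r\Big[\sigma^{1/p'}\big(1+\log^+\tfrac1r\big)^{1/p'}\|f\|_p+A_q\|f\|_q\Big].
$$

**Proof.** Write $\phi(\rho)=\rho^{-\lambda}$. For $y\notin\{x,z\}$, the numbers $a=|x-y|$ and $b=|z-y|$ differ by at most $r$. The interval between them therefore lies in $[a,a+r]$ or in $[b,b+r]$. Since $|k'|\le\phi$,

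$$
|K(x-y)-K(z-y)|\le\int_0^r\big[\phi(|x-y|+t)+\phi(|z-y|+t)\big]\,dt. \tag{2}
$$

Multiply by $|f(y)|$ and integrate. By Tonelli's theorem,

$$
D(x,z)\le\int_0^r\big[F_t(x)+F_t(z)\big]\,dt,
\qquad F_t(w)=\int_{\mathbb R^N}\phi(|y|+t)\,|f(w-y)|\,dy. \tag{3}
$$

We bound $F_t$ by Hölder's inequality. The norms are estimated in polar coordinates: for $g\ge0$,

$$
\int_{\mathbb R^N}g(|y|+t)\,dy=\sigma\int_t^\infty g(\rho)(\rho-t)^{N-1}d\rho\le\sigma\int_t^\infty g(\rho)\rho^{N-1}d\rho. \tag{4}
$$

(i) Here $\lambda p'-N=(1-\delta)p'>0$, so Hölder's inequality and (4) give

$$
F_t(w)\le A_p\,t^{\delta-1}\|f\|_p .
$$

Inserting this in (3) proves (i).

(ii) Here $\lambda p'=N<\lambda q'$. Write $\phi=\phi\mathbf 1_{(0,1)}+\phi\mathbf 1_{[1,\infty)}$. Pair the first term with $f\in L^p$ and the second with $f\in L^q$. By (4), or by $\phi\mathbf 1_{[1,\infty)}\le1$ for the second term when $q=1$,

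$$
F_t(w)\le\big(\sigma\log^+\tfrac1t\big)^{1/p'}\|f\|_p+A_q\|f\|_q .
$$

For $0<t<r$ we have $\log^+\frac1t\le\log^+\frac1r+\log\frac rt$, and $\log\frac rt$ has mean $1$ on $(0,r)$. Jensen's inequality therefore gives

$$
\int_0^r\big(\log^+\tfrac1t\big)^{1/p'}dt\le r\big(1+\log^+\tfrac1r\big)^{1/p'}. \tag{5}
$$

Inserting the last two displays in (3) proves (ii). ∎

**Theorem A** is the case $k(\rho)=\rho^{\alpha-N}/(N-\alpha)$. **Theorem B** is the case $k(\rho)=\log(1/\rho)$, $\alpha=N$, where $\delta=1$ means $p'=N$. In both cases $k'(\rho)=-\rho^{-\lambda}$. The endpoints $q=1$ and, in Theorem B, $N=1$, $p=\infty$ are included.

**Remark.** The normalized Riesz kernel $\gamma(N,\alpha)|y|^{\alpha-N}$ of [4] satisfies the bounds of Theorem 1 multiplied by

$$
(N-\alpha)\gamma(N,\alpha)=\frac{2\,\Gamma\big(1+\frac{N-\alpha}2\big)}{\pi^{N/2}\,2^\alpha\,\Gamma(\frac\alpha2)} .
$$

This factor has a finite limit as $\alpha\uparrow N$. For $N\ge2$, so do the constants in (i) for fixed $1<p<\frac N{N-1}$, and those in (ii) for fixed $1\le q<\frac N{N-1}$. This is the stability claimed in Section 1.

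## 3. Theorems C and D

**Proof of Theorem C.** The standard fundamental solution $\Phi(y)=k(|y|)$ of $-\Delta$ has $k'(\rho)=-\rho^{1-N}/\sigma$ in every dimension $N\ge2$. Theorem 1, applied to $\sigma\Phi$ with $\alpha=2$, gives (H) and (L).

It also shows that $D(\cdot,0)$ is locally bounded. For $\psi\in C_c^\infty(\mathbb R^N)$ we may therefore use Fubini's theorem. Since $\int\Delta\psi=0$, the term $\Phi(-y)$ in (1) contributes nothing, and

$$
-\int u\,\Delta\psi\,dx=\int f(y)\Big(-\int\Phi(x-y)\,\Delta\psi(x)\,dx\Big)dy=\int f\psi\,dy. \qquad ∎
$$

This solution also has the growth $u(x)=o(|x|)$ considered in [4]. For $p<N$ this follows from (H) with $z=0$. For $p=N$, apply (H) with any exponent strictly between $\max(q,N/2)$ and $N$.

**Proof of Theorem D.** The proof of Theorem 1 used the kernel only through (2). It is thus enough to check (2), up to a constant, for $V(y)=y|y|^{-\lambda}$, where $\lambda=1-\beta\in(0,1]$.

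Let $\xi=x-y$ and $\eta=z-y$. By symmetry assume $0<|\eta|\le|\xi|$. Then

$$
V(\xi)-V(\eta)=(\xi-\eta)|\xi|^{-\lambda}+\eta\big(|\xi|^{-\lambda}-|\eta|^{-\lambda}\big).
$$

Since $|\eta|^\beta\le|\xi|^\beta$, the last term has length

$$
|\eta|^\beta-|\eta||\xi|^{-\lambda}\le(|\xi|-|\eta|)\,|\xi|^{-\lambda}\le r|\xi|^{-\lambda}.
$$

Moreover $r\le2|\xi|$, so $|\xi|+t\le3|\xi|$ for $0<t<r$. Hence

$$
|V(\xi)-V(\eta)|\le2r|\xi|^{-\lambda}\le6\int_0^r(|\xi|+t)^{-\lambda}dt .
$$

Both bounds of Theorem 1, multiplied by $6$, therefore hold for each component of $V$. ∎

## 4. The Brezis–Wainger embedding

The space $H^{\alpha,p}(\mathbb R^N)$ consists of the functions $v=G_\alpha*f$ with $f\in L^p$, normed by $\|v\|_{H^{\alpha,p}}=\|f\|_p$. The Bessel kernel $G_\alpha\in L^1$ is given by [11, Ch. V, §3]

$$
G_\alpha(y)=k(|y|),\qquad k(\rho)=c\int_0^\infty e^{-\tau-\rho^2/(4\tau)}\,\tau^{(\alpha-N)/2}\,\frac{d\tau}\tau,
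\qquad c=\frac{(4\pi)^{-N/2}}{\Gamma(\alpha/2)} .
$$

**Theorem 2** (Brezis–Wainger [1]; Theorem 1.10 in [4]). *If $1<p<\infty$ and $\alpha=1+N/p$, then every $v\in H^{\alpha,p}(\mathbb R^N)$ has a representative satisfying*

$$
|v(x)-v(z)|\le C(p,N)\,r\,\big(1+\log^+\tfrac1r\big)^{1/p'}\|v\|_{H^{\alpha,p}} .
$$

**Proof.** Differentiate under the integral, use $e^{-\tau}\le\tau^{-j}$ for $j=0,1$, and substitute $\tau=\rho^2s$. This gives

$$
|k'(\rho)|\le\frac c2\,\rho^{-\lambda-2j}\int_0^\infty e^{-1/(4s)}\,s^{(\alpha-N)/2-1-j}\,\frac{ds}s .
$$

Both integrals converge because $\alpha<N+2$. Inequalities (2) and (3) used only $|k'|\le\phi$, so they hold for $K=G_\alpha$ with $\phi(\rho)=C\rho^{-\lambda}\min(1,\rho^{-2})$. Since $\lambda p'=N$, Hölder's inequality and (4) give

$$
F_t(w)\le C\|f\|_p\Big(\int_t^\infty\min(1,\rho^{-2p'})\frac{d\rho}\rho\Big)^{1/p'}
\le C\|f\|_p\Big[1+\big(\log^+\tfrac1t\big)^{1/p'}\Big].
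$$

By (3) and (5),

$$
D(x,z)\le Cr\big(1+\log^+\tfrac1r\big)^{1/p'}\|f\|_p .
$$

The integral $G_\alpha*f$ converges absolutely almost everywhere because $G_\alpha\in L^1$. As $D$ is finite, it converges absolutely everywhere, and it is the required representative. ∎

## 5. Comparison and credit

The proofs in [4] can already be shortened along classical lines, so the fair comparison is with that shortened version. The shortest I know adapts the three-zone argument for the log-Lipschitz bound on the Biot–Savart velocity (see [8, Ch. 8]). It has four ingredients.

1. On $B(x,2r)$, estimate the two singular kernels separately. This needs a size bound on $K$, a local integrability computation, and a change of centre for one term.
2. For the logarithm, modify that step by first subtracting $\log(1/r)$ from both kernels. Otherwise a factor $|\log r|$ appears.
3. Outside $B(x,2r)$, bound the distance from $y$ to the segment $[x,z]$ from below, and apply the mean value theorem along the segment.
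4. Cut the outer region again at distance $1$, and use $L^p$ on one side and $L^q$ on the other.

The proof of Theorem 1 replaces the first three ingredients by the single inequality (2) and an elementary integration in $t$. Only the cut at $1$ remains, and only in part (ii), whose statement involves two norms. The logarithm is no longer exceptional because $k$ enters only through $k'$.

The ingredients have familiar antecedents. For $k=\log$, inequality (2) is the well-known bound $|\log a-\log b|\le\log(1+r/a)+\log(1+r/b)$. Estimating an increment by integrating a derivative bound over heights $0<t<r$ is the idea behind the Hardy–Littlewood characterization of Hölder classes ([7]; see [11, Ch. V, §4]). Here the shifted kernel $k(|y|+t)$ takes the place of the harmonic extension. The bound $|V(\xi)-V(\eta)|\le2r|\xi|^{-\lambda}$ is a standard vector inequality, and the Fubini argument for Theorem C is the usual one, also used in [3, 4]. I have not found the resulting proof of Theorems A–D in the literature.

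## References

1. H. Brezis and S. Wainger, *A note on limiting cases of Sobolev embeddings and convolution inequalities*, Comm. Partial Differential Equations 5 (1980), 773–789.
2. Ó. Domínguez, D. D. Haroske and S. Tikhonov, *Embeddings and characterizations of Lipschitz spaces*, arXiv:1911.08369.
3. R. Garg and D. Spector, *On the regularity of solutions to Poisson's equation*, C. R. Math. Acad. Sci. Paris 353 (2015), 819–823.
4. R. Garg and D. Spector, *On the role of Riesz potentials in Poisson's equation and Sobolev embeddings*, Indiana Univ. Math. J. 64 (2015), 1697–1719; arXiv:1404.1563.
5. A. Gogatishvili, J. S. Neves and B. Opic, *Optimal embeddings of Bessel-potential-type spaces into generalized Hölder spaces involving k-modulus of smoothness*, Potential Anal. 32 (2010), 201–228.
6. M. L. Goldman and A. V. Malysheva, *Estimation of the uniform modulus of continuity of the generalized Bessel potential*, Trudy Mat. Inst. Steklova 283 (2013), 80–91.
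7. G. H. Hardy and J. E. Littlewood, *Some properties of fractional integrals. II*, Math. Z. 34 (1932), 403–439.
8. A. J. Majda and A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
9. Y. Mizuta, *Potential Theory in Euclidean Spaces*, Gakkōtosho, Tokyo, 1996.
10. D. Spector, *New directions in harmonic analysis on $L^1$*, arXiv:1903.09292.
11. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
12. V. I. Yudovich, *Some estimates connected with integral operators and with solutions of elliptic equations*, Dokl. Akad. Nauk SSSR 138 (1961), 805–808.
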